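\documentclass[a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\1}{\mathbf{1}}

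\begin{document}

\title{\textbf{\large Large increments of inverse subordinators and the exact approximation error for time-changed stochastic differential equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact uniform error of the Euler--Maruyama scheme on equidistant grids for stochastic differential equations time-changed by the inverse of an arbitrary strictly increasing subordinator. Divided by an explicit rate, the error converges in every $L^p$ to the largest size attained by the diffusion coefficient while the clock is running. For an $\alpha$-stable subordinator the rate is a multiple of $\Delta^{\alpha/2}|\log\Delta|^{1-\alpha/2}$. This answers a question of Bio\v{c}i\'c, Jin and Kobayashi. Averaging consecutive values of the scheme halves the error, and no method using the same observations does asymptotically better. We also obtain optimal error bounds for general grids and all H\"older exponents, and two-sided bounds with best constants for the incremental moments of all inverse subordinators.
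\vspace{2mm}

\noindent\textbf{Keywords:} inverse subordinator; time-changed stochastic differential equations; Euler--Maruyama scheme; exact convergence rate; minimal error.\vspace{2mm}

\noindent\textbf{MSC (2020)}: Primary 60H35; Secondary 65C30, 60G51, 60K50
\end{abstract}

\section{Introduction}

Consider a Brownian motion $B$, an independent strictly increasing subordinator $D$ with Laplace exponent $\phi$, and the inverse $E$ of $D$. The process $W\coloneqq B\circ E$ describes a diffusing particle that is repeatedly trapped, and it is the basic model of subdiffusion. We study the stochastic differential equation (SDE)
\begin{equation}\label{SDE-intro}
\dd X_t=H(t,E_t,X_t)\,\dd t+F(t,E_t,X_t)\,\dd E_t+G(t,E_t,X_t)\,\dd W_t ,
\end{equation}
with coefficients that are $\rho$-H\"older in the first argument, $\theta$-H\"older in the second and Lipschitz in the third. Since $E$ can be sampled exactly at prescribed times \cite{BCT}, one can run the Euler--Maruyama scheme on a deterministic grid of step $\Delta$. Write $X^\Delta$ for its piecewise-constant interpolation.

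Bio\v{c}i\'c, Jin and Kobayashi \cite[Theorems 3.1 and 4.1]{BJK} treated the case $H\equiv0$. For coefficients depending on $(t,X_t)$ and on $(E_t,X_t)$, they bounded $\E[\sup_t|X_t-X_t^\Delta|^2]$ by multiples of
\begin{equation}\label{BJK-rates}
\Delta^{2\rho}+\phi(1/\Delta)^{-1+\eps}\qquad\text{and}\qquad \phi(1/\Delta)^{-\min\{1,2\theta\}+\eps},
\end{equation}
respectively, for every small $\eps>0$. They showed that $\eps=0$ is impossible for stable subordinators, and they left the exact rate open, even for $X=W$ in the stable case \cite[Remark 6.3]{BJK}.

We answer this question for every strictly increasing subordinator. The rate is
\begin{equation}\label{rate}
r(\Delta)\coloneqq\min_{\lambda>0}\frac{\ell+\lambda\Delta}{\sqrt{2\phi(\lambda)}},\qquad\text{where}\quad \ell=\ell(\Delta)\coloneqq\log\bigl(e+\phi(1/\Delta)\bigr).
\end{equation}
It is comparable to $\ell/\sqrt{\phi(\ell/\Delta)}$. If $\rho,\theta\ge\frac12$, our main result, Theorem \ref{thm:exact}, gives
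\begin{equation}\label{limit-intro}
\frac{\sup_t|X_t-X^\Delta_t|}{r(\Delta)}\longrightarrow G^*\qquad\text{in $L^p$ for all $p<\infty$},
\end{equation}
where $G^*$ is the essential supremum of $|G(t,E_t,X_t)|$ with respect to $\dd E_t$. No scaling or growth condition is imposed on $\phi$. In the $\alpha$-stable case this yields
\begin{equation}\label{stable-intro}
\lim_{\Delta\downarrow0}\frac{\E[\sup_t|X_t-X_t^\Delta|^2]}{\Delta^\alpha|\log\Delta|^{2-\alpha}}=\frac{2\alpha^{2-2\alpha}}{(2-\alpha)^{2-\alpha}}\,\E[(G^*)^2].
\end{equation}
The theorem also identifies the least $L^p$ error of any method that uses the grid values of $W$, even together with the whole path of $E$. This error is $(\frac12\|G^*\|_p+o(1))r(\Delta)$, and it is attained by averaging consecutive Euler values.

For arbitrary $\rho,\theta$ and arbitrary grids, Theorem \ref{thm:upper} bounds the $L^p$ error by a multiple of $\Delta^\rho+\phi(1/\Delta)^{-\theta}+r(\Delta)$. At the grid points, $r(\Delta)$ can be replaced by $\phi(1/\Delta)^{-1/2}$. Theorem \ref{thm:worst} shows that both bounds are optimal for each subordinator. Their proof uses Theorem \ref{thm:moments}, a two-sided version of the moment estimates in \cite[Theorem 2.1]{BJK} that is valid for all subordinators and all positive real orders.

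Several earlier works are close to ours. Zuo and Guo \cite{ZG} studied a tamed scheme for a wider class of equations, with delay and superlinear coefficients, under the assumption $\phi(\lambda)\ge c\lambda^\alpha$ for large $\lambda$. Their upper and lower bounds differ by a logarithmic factor; see Remark \ref{rem:ZG}. For $E_t=t$, exact constants for the uniform error are due to Hofmann, M\"uller-Gronbach and Ritter \cite{HMR} and M\"uller-Gronbach \cite{MG}, whose results are the model for Theorem \ref{thm:exact}. Moduli of continuity of $E$ go back to Hawkes \cite{Hawkes} and Fristedt and Pruitt \cite{FP}, and Meerschaert, Nane and Xiao \cite{MNX} bounded the modulus of $W$ from above when $E$ is a stable local time. A lower bound for a modulus of continuity would not give \eqref{limit-intro}, because a large oscillation may straddle a grid point, and the jumps of a general subordinator may resonate with the grid. Lemma \ref{lem:align} overcomes this difficulty.

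Section \ref{s:increments} contains the estimates for inverse subordinators. Section \ref{s:upper} introduces the schemes and bounds their errors, and Section \ref{s:exact} proves the exact asymptotics. Comparisons and extensions are collected in Section \ref{s:remarks}. Section \ref{s:sharp} proves the optimality of the bounds of Section \ref{s:upper} and examines whether other deterministic grids can improve the rate.

\section{Increments of inverse subordinators}\label{s:increments}

We first estimate the moments of a single increment of $E$, and then study the largest increments over a grid.

Let $D$ be a subordinator with $\E[e^{-\lambda D_s}]=e^{-s\phi(\lambda)}$, where
\[
\phi(\lambda)=\mathfrak b\lambda+\int_0^\infty(1-e^{-\lambda x})\,\nu(\dd x)\not\equiv0,
\]
and let $E_t\coloneqq\inf\{s>0:D_s>t\}$. The function $\phi$ is increasing and concave. Since $\max\{y,y^2\}\le e^y-1$ for $y\ge0$, it satisfies
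\begin{equation}\label{phi-facts}
\lambda\phi'(\lambda)\le\phi(\lambda),\qquad \lambda^2|\phi''(\lambda)|\le\phi(\lambda),\qquad \phi(x\lambda)\le\max\{1,x\}\phi(\lambda).
\end{equation}
The renewal function $U(t)\coloneqq\E[E_t]$ is the distribution function of the measure $U(\dd x)=\int_0^\infty\P(D_s\in\dd x)\,\dd s$. It is subadditive, and
\begin{equation}\label{U-phi}
U(t)\asymp 1/\phi(1/t),\qquad t>0;
\end{equation}
see \cite[Section III.1 and Proposition III.1]{Bertoin}. Here $f\asymp g$ means that $f/g$ lies between two positive constants. Markov's inequality gives
\begin{equation}\label{chernoff}
\P(E_t>s)\le\P(D_s\le t)\le e^{\lambda t-s\phi(\lambda)},\qquad\lambda>0.
\end{equation}

Fix $0\le t_0<T$. A \emph{grid} is a sequence $t_0<t_1<\dots<t_L=T$, and we put
\[
\delta_i\coloneqq E_{t_{i+1}}-E_{t_i}\quad(0\le i<L),\qquad M\coloneqq\max_i\delta_i .
\]
The letters $c$ and $C$ denote positive constants that do not depend on $\Delta$ or on the grid, and $\|\cdot\|_p$ is the norm of $L^p(\P)$.

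\subsection{Incremental moments of arbitrary order}

Recall that $\phi$ is \emph{special} if $\lambda/\phi(\lambda)$ is a Bernstein function. In that case $U$ has a nonincreasing density on $(0,\infty)$ \cite[Theorem 11.3]{SSV}.

\begin{theorem}\label{thm:moments}
Let $E$ be the inverse of any nonzero subordinator, and let $0\le a<b<\infty$. Put $c_p\coloneqq\min\{p,\Gamma(p+1)\}$ and $C_p\coloneqq\max\{p,\Gamma(p+1)\}$.
\begin{enumerate}[(a)]
\item For every real $p>0$,
\[
c_p\int_{(a,b]}U(b-x)^{p-1}\,U(\dd x)\le\E[(E_b-E_a)^p]\le C_p\int_{(a,b]}U(b-x)^{p-1}\,U(\dd x).
\]
Neither constant can be improved.
\item For every real $p\ge1$,
\[
\E[(E_b-E_a)^p]\le C_p\,(U(b)-U(a))\,U(b-a)^{p-1}.
\]
If $\phi$ is special, the reverse inequality holds with $c_p/p$ in place of $C_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The set $\{s:a<D_s\le b\}$ is an interval with endpoints $E_a$ and $E_b$. For $s$ in this set, $E_b-s$ is the passage time of $(D_{s+v}-D_s)_{v\ge0}$ above $b-D_s$. Hence, by the Markov property, every Borel function $f\ge0$ satisfies
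\begin{equation}\label{identity}
\E\int_0^{E_b-E_a}f(v)\,\dd v=\E\int_0^\infty\1_{\{a<D_s\le b\}}f(E_b-s)\,\dd s=\int_{(a,b]}\E[f(E_{b-x})]\,U(\dd x).
\end{equation}
We take $f(v)=pv^{p-1}$. It remains to show that $\E[E_t^{p-1}]$ lies between $\mu^{p-1}$ and $\Gamma(p)\mu^{p-1}$, where $\mu\coloneqq U(t)$. We may assume that $\mu>0$.

The function $k(s)\coloneqq\E[(E_t-s)^+]$ satisfies
\[
k(s)=\E[\1_{\{D_s\le t\}}U(t-D_s)]\le\mu\P(E_t\ge s)=-\mu k'(s)
\]
for almost every $s$. Therefore $k(s)\le\mu e^{-s/\mu}=\E[(\mu\mathbf e-s)^+]$, where $\mathbf e$ is a standard exponential variable. As $E_t$ and $\mu\mathbf e$ have the same mean, $E_t$ is smaller than $\mu\mathbf e$ in the convex order. Together with Jensen's inequality, this gives $\psi(\mu)\le\E[\psi(E_t)]\le\E[\psi(\mu\mathbf e)]$ for convex $\psi$. Apply this to $\psi(v)=v^{p-1}$ if $p\ge2$, to $-v^{p-1}$ if $1\le p<2$, and to $(v+\eta)^{p-1}$ with $\eta\downarrow0$ if $p<1$.

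The constant $p$ is attained by $D_s=s$. The constant $\Gamma(p+1)$ is attained by a standard Poisson process with $a=\frac12$ and $b=1$.

(b) The upper bound follows from (a) because $U$ is nondecreasing. Let $\phi$ be special. Both $x\mapsto U(b-x)^{p-1}$ and the density of $U$ are nonincreasing, so Chebyshev's integral inequality gives
\[
\int_{(a,b]}U(b-x)^{p-1}\,U(\dd x)\ge\frac{U(b)-U(a)}{b-a}\int_0^{b-a}U(y)^{p-1}\,\dd y .
\]
By concavity, $U(y)\ge yU(b-a)/(b-a)$ for $y\le b-a$, and the claim follows.
\end{proof}

In particular, if all steps of the grid are at most $\Delta$, then for $p\ge1$,
\begin{equation}\label{sum-moments}
\E[\delta_i^p]\le C_pU(\Delta)^p,\qquad\sum_i\E[\delta_i^p]\le C_pU(T)U(\Delta)^{p-1}.
\end{equation}

\begin{remark}
For integer $p$, the upper bound in (b) and the summation in \eqref{sum-moments} come from \cite{BJK}, and \eqref{identity} is the recursion behind the moment formula of Lager\aa s \cite{Lageras}. The lower bound in \cite[Theorem 2.1(b)(ii)]{BJK} is expressed through $\phi$ and requires a special $\phi$ satisfying two weak scaling conditions. The comparison with an exponential variable is a classical argument in reliability theory \cite{BP}.
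\end{remark}

\subsection{Large increments over a deterministic grid}

\emph{From now on we assume that $\phi(\infty)=\infty$}, that is, $D$ is strictly increasing. Then $E$ is continuous, $E_{D_s}=s$, and
\begin{equation}\label{Ii}
I_i\coloneqq[E_{t_i},E_{t_{i+1}})=\{s:t_i\le D_s<t_{i+1}\}.
\end{equation}
Choosing $\lambda$ with $\phi(\lambda)=2k$ in \eqref{chernoff} gives, for each $k>0$,
\begin{equation}\label{exp-moment}
\E[e^{kE_T}]\le Ce^{CT},\qquad C=C(k,\phi).
\end{equation}
We also have $U(T)>U(t_0)$. Indeed, removing the jumps larger than $(T-t_0)/2$ leaves a subordinator that must visit $(t_0,T)$, and with positive probability no jump is removed before that visit.

Let $\Delta\in(0,1]$, and let $\ell$ and $r=r(\Delta)$ be given by \eqref{rate}. The minimum exists because the quotient tends to infinity as $\lambda\to0$ and as $\lambda\to\infty$. Writing $\lambda=x\ell/\Delta$ and using \eqref{phi-facts}, we find
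\begin{equation}\label{r-bounds}
\frac{\ell}{2\phi(1/\Delta)}\le\frac{\ell^2}{2\phi(\ell/\Delta)}\le r^2\le\frac{2\ell^2}{\phi(\ell/\Delta)}\le\frac{2\ell^2}{\phi(1/\Delta)}.
\end{equation}
Thus $r$ is bounded, and multiplying $\Delta$ by a constant changes $r$ by a bounded factor. As $\Delta\downarrow0$,
\begin{equation}\label{small}
r\to0,\qquad\Delta\le CU(\Delta),\qquad U(\Delta)=o(r^2).
\end{equation}
Let $\lambda_*$ be a minimizer in \eqref{rate}, and set
\[
\kappa\coloneqq\tfrac12(\ell+\lambda_*\Delta),\qquad h\coloneqq\kappa/\phi(\lambda_*).
\]
The first-order condition reads $h\phi'(\lambda_*)=\Delta$, so $\lambda_*\Delta\le\kappa$ by \eqref{phi-facts}. It follows that
\begin{equation}\label{parameters}
r^2=2h\kappa,\qquad\lambda_*\Delta\le\ell,\qquad\frac\ell2\le\kappa\le\ell,\qquad\frac{\ell}{2\phi(\ell/\Delta)}\le h\le\frac{2\ell}{\phi(\ell/\Delta)}.
\end{equation}

Let $B$ be an $m$-dimensional Brownian motion independent of $D$, let $W=B\circ E$, and put
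\[
\xi\coloneqq\max_i\sup_{t_i\le t\le t_{i+1}}\max\bigl\{|W_t-W_{t_i}|,\ |2W_t-W_{t_i}-W_{t_{i+1}}|\bigr\}.
\]

\begin{proposition}\label{prop:tail}
Suppose that all steps of the grid are at most $\Delta$. For $\eps\in(0,1)$ there is $C=C(\eps,m)$ such that
\begin{equation}\label{xi-tail}
\P\Bigl(\xi>\frac{x\,r}{1-\eps}\Bigr)\le CU(T)e^{-(x-1)\ell},\qquad x\ge1.
\end{equation}
For $p\ge1$ there is $C=C(p,m,\phi)$ such that
\begin{equation}\label{xi-moments}
\|\xi\|_p\le Ce^{CT}r,\qquad\|M\|_p\le Ce^{CT}\frac{\ell}{\phi(\ell/\Delta)}\le 2Ce^{CT}r^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda>0$ and $k\coloneqq(1-\eps)\phi(\lambda)$. Apply \eqref{identity} to the increasing function $f(v)=(1+kv)e^{kv}$, and then use \eqref{chernoff}:
\begin{equation}\label{exp-sum}
\E\sum_i\delta_ie^{k\delta_i}\le U(T)\E[f(E_\Delta)]\le U(T)e^{\lambda\Delta}\int_0^\infty f(s)\phi(\lambda)e^{-s\phi(\lambda)}\,\dd s=\eps^{-2}U(T)e^{\lambda\Delta}.
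\end{equation}
Given $D$, the $i$th supremum in $\xi$ has the law of $\sqrt{\delta_i}\,\Theta$, where $\Theta\coloneqq\sup_{u\le1}\max\{|B_u|,|2B_u-B_1|\}$. The vector $2B_u-B_1=B_u-(B_1-B_u)$ is standard normal. So $\Theta$ is the supremum of a bounded centered Gaussian family with variances at most $1$, and the Borell--TIS inequality \cite[Theorem 2.1.1]{AT} gives $\P(\Theta>\E\Theta+z)\le e^{-z^2/2}$. Consequently $\P(\Theta>z)\le Cz^{-2}e^{-(1-\eps)z^2/2}$ for all $z>0$. Moreover,
\[
\frac{(1-\eps)y^2}{2\delta}+k\delta\ge(1-\eps)y\sqrt{2\phi(\lambda)},\qquad y,\delta>0.
\]
A union bound and \eqref{exp-sum} now yield
\[
\P(\xi>y)\le\frac{C}{y^2}\,\E\sum_{i:\,\delta_i>0}\delta_ie^{-(1-\eps)y^2/(2\delta_i)}\le\frac{CU(T)}{y^2}\exp\Bigl(\lambda\Delta-(1-\eps)y\sqrt{2\phi(\lambda)}\Bigr).
\]
Take $\lambda=\lambda_*$ and $y=xr/(1-\eps)$. The exponent is then $\lambda_*\Delta-x(\ell+\lambda_*\Delta)\le-x\ell$, and $y^{-2}\le2e^\ell$ by \eqref{r-bounds}. This proves \eqref{xi-tail}.

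Next take $\eps=\frac12$, $\lambda=\ell/\Delta$ and $y=x\ell/\phi(\lambda)$ with $x\ge1$. Then $y^{-1}\le e^\ell$, and \eqref{exp-sum} gives
\[
\P(M>y)\le4U(T)y^{-1}e^{\ell-ky}\le4U(T)e^{-(x/2-2)\ell}.
\]
Since $\ell\ge1$ and $U(T)\le Ce^{CT}$, integrating the two tail bounds proves \eqref{xi-moments}.
\end{proof}

The next theorem is the source of our lower bounds. It shows that many increments of $E$ are almost as large as $h$.

\begin{theorem}\label{thm:count}
Let the grid be equidistant with step $\Delta=(T-t_0)/L$. Fix $0<a<b$ and $\gamma\in(0,1)$, and put $\eps\coloneqq(1-\gamma)/5$. Let $\NN$ be the number of indices $i$ such that $\delta_i\ge\gamma h$ and $I_i$ meets $[a,b]$. Then
\[
\lim_{\Delta\downarrow0}\P\bigl(E_{t_0}<a,\ b<E_T,\ \NN<e^{\gamma\kappa+\eps\ell}\bigr)=0.
\]
\end{theorem}

Two lemmas prepare the proof. With $\gamma$ and $\eps$ as in the theorem, call a jump of $D$ \emph{large} if it exceeds $\eps\Delta$. Large jumps occur at rate
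\begin{equation}\label{N}
N\coloneqq\nu((\eps\Delta,\infty))\le\frac{\phi(1/\Delta)}{1-e^{-\eps}}.
\end{equation}
Put $\tau\coloneqq\gamma h$, and let $\mathcal B$ be the event that $D_\tau<(1-\eps)\Delta$ and $D$ has no large jump in $[0,\tau]$. The first lemma uses the exponential change of measure familiar from the lower tail estimates of Jain and Pruitt \cite{JP}.

\begin{lemma}\label{lem:tilt}
For all sufficiently small $\Delta>0$,
\[
\P(\mathcal B)\ge\tfrac12\exp\bigl(-\gamma(\ell-\kappa)-\eps\ell-3\sqrt\ell\,\bigr).
\]
\end{lemma}

\begin{proof}
Let $\lambda\coloneqq\max\{\lambda_*,\eps\ell/\Delta\}$. By concavity,
\begin{equation}\label{tangent}
h\phi'(\lambda)\le\Delta,\qquad h\phi(\lambda)\le\kappa+(\lambda-\lambda_*)\Delta=\ell-\kappa+\lambda\Delta\le2\ell .
\end{equation}
If $\lambda=\lambda_*$, then $h\lambda\phi'(\lambda)=\lambda\Delta$. Otherwise $\lambda\Delta=\eps\ell$. In both cases \eqref{tangent} implies
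\begin{equation}\label{cost}
h\bigl(\phi(\lambda)-\lambda\phi'(\lambda)\bigr)\le\ell-\kappa+\eps\ell .
\end{equation}

Define $\dd\Q=e^{-\lambda D_\tau+\tau\phi(\lambda)}\,\dd\P$. Under $\Q$, the process $(D_s)_{s\le\tau}$ is a subordinator with drift $\mathfrak b$ and L\'evy measure $e^{-\lambda x}\nu(\dd x)$. The variable $\lambda D_\tau$ has mean $\tau\lambda\phi'(\lambda)$ and variance $\tau\lambda^2|\phi''(\lambda)|\le2\ell$, by \eqref{phi-facts} and \eqref{tangent}. Hence the inequality
\begin{equation}\label{concentration}
|\lambda D_\tau-\tau\lambda\phi'(\lambda)|\le3\sqrt\ell
\end{equation}
has $\Q$-probability at least $\frac79$. For small $\Delta$ it implies $D_\tau\le\gamma\Delta+3\Delta/(\eps\sqrt\ell)<(1-\eps)\Delta$. By \eqref{parameters} and \eqref{N}, the $\Q$-probability of a large jump in $[0,\tau]$ is at most $hNe^{-\eps\lambda\Delta}\le C\ell e^{-\eps^2\ell}$, which tends to $0$.

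So for small $\Delta$, both $\mathcal B$ and \eqref{concentration} hold with $\Q$-probability at least $\frac12$. On this event, \eqref{cost} gives $\dd\P/\dd\Q\ge\exp(-\gamma(\ell-\kappa)-\eps\ell-3\sqrt\ell)$.
\end{proof}

On $\mathcal B$ the subordinator moves by less than $\Delta$, but it may still cross a grid point. The second lemma places such a slow stretch inside a single \emph{cell} $[t_0+j\Delta,t_0+(j+1)\Delta)$, $j\in\Z$, at a small cost and from any starting point.

\begin{lemma}\label{lem:align}
Let $\beta\ge\max\{\tau,N\tau^2\}$ and $x\in\R$. With probability at least $c\,\P(\mathcal B)/(1+\sqrt{N\beta})$, the process $(x+D_s)_{0\le s\le3\beta}$ spends time at least $\tau$ in one cell. Here $c$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $D_s=D^\circ_s+\zeta_1+\dots+\zeta_{\Pi_s}$, where $D^\circ$ has no large jumps, $\Pi$ is a Poisson process of rate $N$, and the $\zeta_j$ are the sizes of the large jumps. These three objects are independent. Let $k\coloneqq\lfloor N\beta\rfloor$, and freeze the number of large jumps by setting
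\[
Y_s\coloneqq x+\zeta_1+\dots+\zeta_k+D^\circ_s .
\]
Let $\sigma$ be the first time after $\beta$ at which $Y$ leaves the cell containing $Y_\beta$. Put $S\coloneqq\beta$ if $\sigma>\beta+\tau$, and $S\coloneqq\sigma$ otherwise. Let $\mathcal C$ be the event that $Y$ stays in one cell during $[S,S+\tau]$.

If $\sigma>\beta+\tau$, then $\mathcal C$ occurs. Otherwise $Y_\sigma$ is within $\eps\Delta$ of the left endpoint of its cell, so $\mathcal C$ occurs whenever $D^\circ_{\sigma+\tau}-D^\circ_\sigma<(1-\eps)\Delta$. The strong Markov property of $D^\circ$ gives
\[
\P(\mathcal C)\ge\P(D^\circ_\tau<(1-\eps)\Delta)=e^{N\tau}\P(\mathcal B).
\]
On $\mathcal C\cap\{\Pi_S=\Pi_{S+\tau}=k\}$, the processes $x+D$ and $Y$ agree on $[S,S+\tau]\subset[0,3\beta]$. Since $(S,\1_{\mathcal C})$ is independent of $\Pi$, the probability in the statement is at least
\[
\P(\mathcal C)\,e^{-N\tau}\min_{\beta\le s\le\beta+\tau}\P(\Pi_s=k)\ge\P(\mathcal B)\min_{\beta\le s\le\beta+\tau}\P(\Pi_s=k).
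\]

It remains to bound the minimum, which equals $1$ if $N=0$. The integer $k$ is a mode of $\Pi_\beta$. By Chebyshev's inequality, a set of at most $1+4\sqrt{N\beta}$ integers carries probability at least $\frac34$, so $\P(\Pi_\beta=k)\ge\frac34(1+4\sqrt{N\beta})^{-1}$. For $s=(1+z)\beta$ with $0\le z\le\tau/\beta$,
\[
\frac{\P(\Pi_s=k)}{\P(\Pi_\beta=k)}=e^{-N\beta z}(1+z)^k\ge\exp\bigl(-z-\tfrac12N\beta z^2\bigr)\ge e^{-3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Take $\beta\coloneqq e^{-(1-\eps)\ell}$. By \eqref{parameters} and \eqref{N}, we have $\tau\le C\ell e^{-\ell}$ and $N\le Ce^\ell$. So Lemma \ref{lem:align} applies for small $\Delta$, and $N\beta\le Ce^{\eps\ell}$.

Place $n\coloneqq\lfloor(b-a)/(3\beta)\rfloor$ consecutive blocks of length $3\beta$ in $[a,b]$. Call a block \emph{good} if, during that block, $D$ spends time at least $\tau$ in one cell. By the Markov property and the two lemmas, for small $\Delta$ each block is good with conditional probability at least
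\[
q\coloneqq\exp\bigl(-\gamma(\ell-\kappa)-2\eps\ell\bigr),
\]
given the past. The number of good blocks therefore stochastically dominates a binomial variable with parameters $n$ and $q$. Since $1-\gamma=5\eps$, we have $nq\ge ce^{\gamma\kappa+2\eps\ell}\to\infty$. Hence there are at least $nq/2$ good blocks with probability tending to $1$.

By \eqref{xi-moments}, $\E[M]\le C\ell e^{-\ell}=o(\beta)$, so also $\P(M\le\beta)\to1$. Suppose that both events occur and that $E_{t_0}<a<b<E_T$. Then $D_s\in(t_0,T)$ for $s\in[a,b]$. By \eqref{Ii}, each good block meets some $I_i$ with $\delta_i\ge\tau$, and each $I_i$ meets at most two blocks. Thus $\NN\ge nq/4\ge e^{\gamma\kappa+\eps\ell}$ for small $\Delta$.
\end{proof}

\section{Strong approximation of time-changed SDEs: error bounds on \textit{arbitrary} grids}\label{s:upper}

Let $(\F_t)$ be the augmented filtration generated by the whole path of $D$ and by $(W_u)_{u\le t}$. We write $\E_B$ for expectation given $D$, and $\|\cdot\|_{p,B}$ for the corresponding $L^p$ norm. Given $D$, the process $W$ is a continuous Gaussian martingale whose coordinates are independent and have quadratic variation $E$. The symbol $|\cdot|$ denotes the Euclidean norm of a vector and the \emph{operator} norm of a matrix.

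For $x_0\in\R^d$ and $t\in[t_0,T]$, consider
\begin{equation}\label{SDE}
X_t=x_0+\int_{t_0}^tH(u,E_u,X_u)\,\dd u+\int_{t_0}^tF(u,E_u,X_u)\,\dd E_u+\int_{t_0}^tG(u,E_u,X_u)\,\dd W_u ,
\end{equation}
where $H$ and $F$ take values in $\R^d$ and $G$ takes values in $\R^{d\times m}$. We assume that there are $K>0$ and $\rho,\theta\in(0,1]$ such that each $\Psi\in\{H,F,G\}$ satisfies
\begin{align}
&|\Psi(t,s,x)-\Psi(t,s,y)|\le K|x-y|,\qquad|\Psi(t,s,x)|\le K(1+|x|),\label{cond1}\\
&|\Psi(t,s,x)-\Psi(t',s',x)|\le K(1+|x|)\bigl(|t-t'|^\rho+|s-s'|^\theta\bigr)\label{cond2}
\end{align}
for $t,t'\in[t_0,T]$, $s,s'\ge0$ and $x,y\in\R^d$. By the standard Lipschitz theory \cite[Chapter V]{Protter}, equation \eqref{SDE} has a unique continuous adapted solution, and its supremum has all moments given $D$.

Given a grid, write $\Psi_i^\Delta\coloneqq\Psi(t_i,E_{t_i},\wt X^\Delta_{t_i})$. The continuously interpolated Euler--Maruyama scheme is defined by $\wt X^\Delta_{t_0}=x_0$ and
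\[
\wt X^\Delta_t=\wt X^\Delta_{t_i}+H_i^\Delta(t-t_i)+F_i^\Delta(E_t-E_{t_i})+G_i^\Delta(W_t-W_{t_i}),\qquad t\in[t_i,t_{i+1}].
\]
Its grid values require only the grid values of $E$ and $W$. They determine two piecewise-constant approximations,
\[
X^\Delta_t\coloneqq\wt X^\Delta_{t_i},\qquad\ol X^\Delta_t\coloneqq\tfrac12\bigl(\wt X^\Delta_{t_i}+\wt X^\Delta_{t_{i+1}}\bigr),\qquad t\in[t_i,t_{i+1}),
\]
with $X^\Delta_T=\ol X^\Delta_T=\wt X^\Delta_T$. The uniform error of a process $\wh X$ is
\[
\Err(\wh X)\coloneqq\sup_{t_0\le t\le T}|X_t-\wh X_t|.
\]

\begin{theorem}\label{thm:upper}
Let $D$ be a strictly increasing subordinator, and assume \eqref{cond1}--\eqref{cond2}. For every $p\ge1$ there is $C=C(p,K,\theta,\phi,d,m)$ such that, for every grid with steps at most $\Delta\le1$,
\begin{align}
\|\Err(\wt X^\Delta)\|_p&\le C(1+|x_0|)e^{CT}\Bigl(\Delta^\rho+\phi(1/\Delta)^{-\min\{\theta,1/2\}}\Bigr),\label{upper-cont}\\
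\|\Err(X^\Delta)\|_p+\|\Err(\ol X^\Delta)\|_p&\le C(1+|x_0|)e^{CT}\Bigl(\Delta^\rho+\phi(1/\Delta)^{-\theta}+r(\Delta)\Bigr).\label{upper-step}
\end{align}
\end{theorem}

We start with a Gronwall estimate. The exponential weight in its proof is the device used in \cite[Theorem 3.1]{BJK}. Put $A_t\coloneqq t+E_t$.

\begin{lemma}\label{lem:gronwall}
Fix a path of $D$ and $p\ge2$. Let
\[
V_t=v+\int_{t_0}^t\psi_1(u)\,\dd u+\int_{t_0}^t\psi_2(u)\,\dd E_u+\int_{t_0}^t\psi_3(u)\,\dd W_u,\qquad n(t)\coloneqq\Bigl\|\sup_{t_0\le u\le t}|V_u|\Bigr\|_{p,B}.
\]
If $n(T)<\infty$ and $\|\psi_j(u)\|_{p,B}\le Kn(u)+f(u)$ for $j=1,2,3$, then
\[
n(T)^2\le Ce^{CA_T}\Bigl(|v|^2+\int_{t_0}^Tf^2\,\dd A\Bigr),\qquad C=C(p,K,d,m).
\]
\end{lemma}

\begin{proof}
Let $k\coloneqq Kn+f$. The Burkholder--Davis--Gundy (BDG) and Minkowski inequalities give
\[
n(t)\le|v|+\int_{t_0}^tk\,\dd A+C\Bigl(\int_{t_0}^tk^2\,\dd A\Bigr)^{1/2}.
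\]
Since $\int_{t_0}^te^{A_u-A_t}\,\dd A_u\le1$, the Cauchy--Schwarz inequality gives $(\int_{t_0}^tk\,\dd A)^2\le\int_{t_0}^te^{A_t-A_u}k(u)^2\,\dd A_u$. Hence
\[
e^{-A_t}n(t)^2\le C\Bigl(|v|^2+\int_{t_0}^Tf^2\,\dd A\Bigr)+C\int_{t_0}^te^{-A_u}n(u)^2\,\dd A_u,
\]
and Gronwall's inequality for the continuous integrator $A$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Put $\vartheta\coloneqq\min\{\theta,\frac12\}$. We may assume that $p\ge1/\vartheta$. The letter $\Lambda$ denotes a quantity of the form $C(1+|x_0|)e^{CA_T}$, where $C$ may change from line to line. Thus $\Lambda$ absorbs powers of $A_T$, and $\|\Lambda\|_{2p}\le C(1+|x_0|)e^{CT}$ by \eqref{exp-moment}.

Lemma \ref{lem:gronwall} with $f=K$ gives
\begin{equation}\label{moments-X}
\bigl\|\sup_t|X_t|\bigr\|_{p,B}+\bigl\|\sup_t|\wt X^\Delta_t|\bigr\|_{p,B}\le\Lambda .
\end{equation}
For $u\in[t_i,t_{i+1}]$, the BDG inequality then gives $\|X_u-X_{t_i}\|_{p,B}\le\Lambda(\Delta+\delta_i+\delta_i^{1/2})$. Since $\delta_i\le A_T$, conditions \eqref{cond1}--\eqref{cond2} imply
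\begin{equation}\label{freeze}
\|\Psi(u,E_u,X_u)-\Psi(t_i,E_{t_i},X_{t_i})\|_{p,B}\le\Lambda(\Delta^\rho+\delta_i^\vartheta),\qquad\Psi\in\{H,F,G\}.
\end{equation}
So Lemma \ref{lem:gronwall} applies to $V=X-\wt X^\Delta$, with $f=\Lambda(\Delta^\rho+\delta_i^\vartheta)$ on $[t_i,t_{i+1})$. Writing $w_i\coloneqq t_{i+1}-t_i+\delta_i$ and using H\"older's inequality, we obtain
\[
\|\Err(\wt X^\Delta)\|_{p,B}\le\Lambda\Bigl(\Delta^\rho+\Bigl(\sum_iw_i\delta_i^{2\vartheta}\Bigr)^{1/2}\Bigr)\le\Lambda\Bigl(\Delta^\rho+\Bigl(\sum_iw_i\delta_i^{2\vartheta p}\Bigr)^{1/(2p)}\Bigr).
\]
By \eqref{sum-moments}, $\E\sum_iw_i\delta_i^{2\vartheta p}\le C(T+U(T))U(\Delta)^{2\vartheta p}$. Now take the $L^p$ norm over $D$. The Cauchy--Schwarz inequality and \eqref{U-phi} give \eqref{upper-cont}.

The definitions of the schemes show that both $|\wt X^\Delta_t-X^\Delta_t|$ and $|\ol X^\Delta_t-X^\Delta_t|$ are at most
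\begin{equation}\label{interpolation}
K\bigl(1+\sup_u|\wt X^\Delta_u|\bigr)(\Delta+M+\xi).
\end{equation}
By \eqref{moments-X} and \eqref{xi-moments}, applied with exponent $2p$, this has $L^p$ norm at most $C(1+|x_0|)e^{CT}(\Delta+r)$. Since $\phi(1/\Delta)^{-1/2}\le\sqrt2\,r$, the bound \eqref{upper-step} follows from \eqref{upper-cont}.
\end{proof}

\begin{corollary}\label{cor:drift}
If $G\equiv0$, then \eqref{upper-step} holds with $\ell/\phi(\ell/\Delta)$ in place of $r(\Delta)$. For the equation $\dd X_t=\dd E_t$ and equidistant grids, $\|\Err(X^\Delta)\|_p\asymp\ell/\phi(\ell/\Delta)$ as $\Delta\downarrow0$.
\end{corollary}

\begin{proof}
Now $\|X_u-X_{t_i}\|_{p,B}\le\Lambda(\Delta+\delta_i)$, so the preceding proof works with $\vartheta=\theta$ and without $\xi$ in \eqref{interpolation}. For $\dd X_t=\dd E_t$ we have $\Err(X^\Delta)=M$. Choose $a<b$ with $\P(E_{t_0}<a<b<E_T)>0$. Theorem \ref{thm:count} with $\gamma=\frac12$ gives $\liminf_{\Delta\downarrow0}\P(M\ge h/2)>0$, and we conclude by \eqref{parameters}.
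\end{proof}

\section{Strong approximation of time-changed SDEs: the exact error on \textit{equidistant} grids}\label{s:exact}

In this section $t_i=t_0+i\Delta$ with $\Delta=(T-t_0)/L$, and limits are taken as $L\to\infty$. Define
\[
g(t)\coloneqq|G(t,E_t,X_t)|,\qquad G^*\coloneqq\sup\{g(D_s):E_{t_0}\le s<E_T\},
\]
with $\sup\emptyset=0$. The function $g$ is continuous, $D$ is right-continuous, and $\dd E$ is the image of Lebesgue measure under $D$. Hence $G^*$ is the essential supremum of $g$ on $[t_0,T]$ with respect to $\dd E$. By \eqref{moments-X}, $G^*$ has all moments.

Call a c\`adl\`ag process $\wh X$ \emph{admissible} for a grid if each $\wh X_t$ is a measurable function of the path of $D$ and of $W_{t_0},\dots,W_{t_L}$. Both $X^\Delta$ and $\ol X^\Delta$ are admissible. The following is our main theorem.

\begin{theorem}\label{thm:exact}
Let $D$ be a strictly increasing subordinator, and assume \eqref{cond1}--\eqref{cond2}. Suppose that $\rho,\theta\ge\frac12$ or, more generally, that
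\begin{equation}\label{smooth}
\Delta^\rho+\phi(1/\Delta)^{-\theta}=o(r(\Delta)).
\end{equation}
Then the following hold for every $p\in[1,\infty)$.
\begin{enumerate}[(a)]
\item In $L^p$,
\[
\frac{\Err(X^\Delta)}{r(\Delta)}\longrightarrow G^*\qquad\text{and}\qquad\frac{\Err(\ol X^\Delta)}{r(\Delta)}\longrightarrow\frac{G^*}2 .
\]
\item The averaged scheme is asymptotically optimal:
\[
\lim_{\Delta\downarrow0}\frac1{r(\Delta)}\inf\bigl\{\|\Err(\wh X)\|_p:\wh X\text{ admissible}\bigr\}=\frac{\|G^*\|_p}2 .
\]
\end{enumerate}
\end{theorem}

That $\rho,\theta\ge\frac12$ implies \eqref{smooth} follows from \eqref{small}. In the $\alpha$-stable case, \eqref{smooth} holds as soon as $\rho\ge\alpha/2$ and $\theta\ge\frac12$.

The proof rests on a local expansion of $X$ and on a lower bound for arbitrary methods. Neither needs \eqref{smooth}. Put $G_i\coloneqq G(t_i,E_{t_i},X_{t_i})$ and
\[
R\coloneqq\max_i\sup_{t_i\le t\le t_{i+1}}|X_t-X_{t_i}-G_i(W_t-W_{t_i})|.
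\]

\begin{lemma}\label{lem:local}
Under \eqref{cond1}--\eqref{cond2}, $R/r\to0$ in probability.
\end{lemma}

\begin{proof}
We have $R\le K(1+\sup_t|X_t|)(\Delta+M)+R'$, where
\[
R'\coloneqq\max_i\sup_{t_i\le t\le t_{i+1}}\Bigl|\int_{t_i}^t(G(u,E_u,X_u)-G_i)\,\dd W_u\Bigr|.
\]
By \eqref{small} and \eqref{xi-moments}, $(\Delta+M)/r\to0$ in probability. Choose $p$ with $p\min\{\rho,\vartheta\}>1$. The BDG inequality and \eqref{freeze} give $\E_B[(R')^p]\le\Lambda^p\sum_i\delta_i^{p/2}(\Delta^{\rho p}+\delta_i^{\vartheta p})$. Hence, by \eqref{sum-moments} and \eqref{small},
\[
\E[(R'/\Lambda)^p]\le CU(\Delta)^{p/2-1}\bigl(U(\Delta)^{\rho p}+U(\Delta)^{\vartheta p}\bigr)=o(r^p).
\]
The variable $\Lambda$ is finite and does not depend on $\Delta$, so the claim follows.
\end{proof}

\begin{theorem}\label{thm:lower}
Assume \eqref{cond1}--\eqref{cond2}. For each $L$ let $\wh X^\Delta$ be a c\`adl\`ag process such that $\wh X^\Delta_t$ is $\HH_i$-measurable for $t\in[t_i,t_{i+1})$.
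\begin{enumerate}[(a)]
\item If $\HH_i=\F_{t_i}$, then $\bigl(G^*-\Err(\wh X^\Delta)/r\bigr)^+\to0$ in probability.
\item If $\HH_i=\F_{t_i}\vee\sigma(W_{t_0},\dots,W_{t_L})$, then $\bigl(\frac12G^*-\Err(\wh X^\Delta)/r\bigr)^+\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\gamma\in(0,1)$ and $y>0$. Put $(w,\sigma)\coloneqq(\gamma,\sqrt\gamma)$ in case (a), and $(w,\sigma)\coloneqq(\frac12,\frac12)$ in case (b).

\medskip\noindent\textbf{An unobserved Gaussian variable in each cell}:
If $\delta_i>0$, let $u_i\coloneqq D_{E_{t_i}+w\delta_i}$. This time is determined by $D$, lies in $[t_i,t_{i+1})$ by \eqref{Ii}, and satisfies $E_{u_i}=E_{t_i}+w\delta_i$. Define $Z_i$ by
\[
\sigma\sqrt{\delta_i}\,Z_i=
\begin{cases}
W_{u_i}-W_{t_i}&\text{in case (a)},\\
W_{u_i}-\frac12(W_{t_i}+W_{t_{i+1}})&\text{in case (b)}.
\end{cases}
\]
Given $D$, the right side is a Brownian increment in case (a) and the midpoint of a Brownian bridge in case (b). In both cases $Z_i$ is $\HH_{i+1}$-measurable, and it is standard normal given $\HH_i$. By the definition of $R$, there is an $\HH_i$-measurable vector $v_i$ such that
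\[
\Err(\wh X^\Delta)+R\ge|X_{u_i}-\wh X^\Delta_{u_i}|+R\ge|\sigma\sqrt{\delta_i}\,G_iZ_i+v_i|.
\]
Let
\[
\mathcal A_i\coloneqq\bigl\{\delta_i>0,\ |\sigma\sqrt{\delta_i}\,G_iZ_i+v_i|>\sigma\gamma yr\bigr\},\qquad p_i\coloneqq\P(\mathcal A_i\mid\HH_i).
\]
Given $\HH_i$, the projection of $G_iZ_i$ on a suitable unit vector is centered normal with variance $|G_i|^2$. Shifting a centered normal variable can only increase the probability that it falls outside a symmetric interval. Since $r^2=2h\kappa$ and $\kappa\le\ell$, it follows that
\begin{equation}\label{pi}
p_i\ge\P\bigl(|Z|>\sqrt{2\gamma\kappa}\bigr)\ge c\,\ell^{-1/2}e^{-\gamma\kappa}\qquad\text{on }\{\delta_i\ge\gamma h,\ |G_i|\ge y\},
\end{equation}
where $Z$ is a standard normal variable on $\R$.

\medskip\noindent\textbf{Summing over the cells}:
By right-continuity, $\{G^*>y\}$ is the union over rational $a<b$ of the events
\[
\Omega_{a,b}\coloneqq\Bigl\{E_{t_0}<a,\ b<E_T,\ \inf_{a\le s\le b}g(D_s)>y\Bigr\}.
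\]
On $\Omega_{a,b}$, uniform continuity of $g$ and \eqref{Ii} show that, for all small $\Delta$, we have $|G_i|=g(t_i)\ge y$ whenever $I_i$ meets $[a,b]$. By Theorem \ref{thm:count} and \eqref{pi}, $\sum_ip_i\ge c\,\ell^{-1/2}e^{(1-\gamma)\ell/5}$ on $\Omega_{a,b}$, outside an event of probability tending to $0$. The union is countable, so
\[
\P\Bigl(G^*>y,\ \sum_ip_i\le k\Bigr)\longrightarrow0\qquad\text{for every }k>0.
\]
On the other hand, $(1-p_i)e^{p_i}\le1$, so successive conditioning gives $\E[\prod_i\1_{\mathcal A_i^c}e^{p_i}]\le1$. The probability that no $\mathcal A_i$ occurs while $\sum_ip_i>k$ is therefore at most $e^{-k}$. Letting $\Delta\downarrow0$ and then $k\to\infty$, we obtain
\begin{equation}\label{level}
\P\bigl(G^*>y,\ \Err(\wh X^\Delta)+R\le\sigma\gamma yr\bigr)\longrightarrow0 .
\end{equation}
As $\gamma\uparrow1$, the factor $\sigma\gamma$ tends to $1$ in case (a) and to $\frac12$ in case (b). Since $G^*$ is finite, the theorem follows from Lemma \ref{lem:local} and \eqref{level}, applied with $\gamma$ close to $1$ and with finitely many closely spaced values of $y$.
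\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $G^*_\Delta\coloneqq\max\{|G_i|:\delta_i>0\}$, with $\max\emptyset=0$. By \eqref{Ii} and the uniform continuity of $g$, we have $G^*_\Delta\to G^*$ almost surely. The process $W$ is constant on $[t_i,t_{i+1}]$ if $\delta_i=0$. Hence, for every $i$ and $t\in[t_i,t_{i+1}]$,
\[
|X_t-X_{t_i}|\le G^*_\Delta\xi+R,\qquad\bigl|X_t-\tfrac12(X_{t_i}+X_{t_{i+1}})\bigr|\le\tfrac12G^*_\Delta\xi+\tfrac32R .
\]
Consequently,
\[
\Err(X^\Delta)\le G^*_\Delta\xi+R+\Err(\wt X^\Delta),\qquad\Err(\ol X^\Delta)\le\tfrac12G^*_\Delta\xi+\tfrac32R+\Err(\wt X^\Delta).
\]
Each of $(\xi/r-1)^+$, $R/r$ and $\Err(\wt X^\Delta)/r$ tends to $0$ in probability. The first does so by \eqref{xi-tail}, the second by Lemma \ref{lem:local}, and the third by \eqref{upper-cont}, \eqref{small} and \eqref{smooth}. The matching lower bounds are Theorem \ref{thm:lower}(a) for $X^\Delta$ and Theorem \ref{thm:lower}(b) for $\ol X^\Delta$. So the limits in (a) hold in probability. By \eqref{upper-step} and \eqref{smooth}, the quotients are bounded in every $L^p$, and (a) follows.

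The upper bound in (b) follows from (a). For the lower bound, apply Theorem \ref{thm:lower}(b) and Fatou's lemma to admissible processes that attain the infimum up to $o(r)$.
\end{proof}

\begin{corollary}\label{cor:RV}
If $\phi$ is regularly varying at infinity with index $\alpha\in[0,1]$, then the rate in Theorem \ref{thm:exact} satisfies, with $0^0=1$,
\[
r(\Delta)^2\sim\frac{2}{\alpha^\alpha(2-\alpha)^{2-\alpha}}\cdot\frac{\ell^2}{\phi(\ell/\Delta)} .
\]
In particular:
\begin{enumerate}[(a)]
\item if $\phi(\lambda)\sim\lambda^\alpha$ with $\alpha>0$, as for stable and tempered stable subordinators, then \eqref{stable-intro} holds;
\item if $\mathfrak b>0$, then $r(\Delta)^2\sim2\mathfrak b^{-1}\Delta|\log\Delta|$;
\item for the gamma subordinator, $\phi(\lambda)=\log(1+\lambda)$, we have $r(\Delta)^2\sim(\log|\log\Delta|)^2/(2|\log\Delta|)$.
\end{enumerate}
\end{corollary}

\begin{proof}
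Put $\mu\coloneqq\ell/\Delta$. Since $\lambda_*\le\mu$,
\[
\frac1{r^2}=\frac{2\phi(\mu)}{\ell^2}\max_{0<x\le1}\frac{\phi(x\mu)}{(1+x)^2\phi(\mu)} .
\]
If $\alpha>0$, the monotone functions $\phi(x\mu)/\phi(\mu)$ converge to $x^\alpha$ uniformly on $[0,1]$. The maximum of $x^\alpha/(1+x)^2$ is $\frac14\alpha^\alpha(2-\alpha)^{2-\alpha}$, attained at $x=\alpha/(2-\alpha)$. If $\alpha=0$, these functions are at most $1$ and converge to $1$ pointwise on $(0,1]$, so the maximum tends to $1$. The special cases follow by substitution.
\end{proof}

\section{Remarks}\label{s:remarks}

We compare the preceding theorems with earlier results and record one extension.

\begin{remark}[Comparison with the rates in \cite{BJK}]
The two classes of SDEs in \cite{BJK} are special cases of \eqref{SDE} with $H\equiv0$. By \eqref{r-bounds}, the square of the rate in \eqref{upper-step} improves both rates in \eqref{BJK-rates}. The bound \eqref{upper-cont} shows that \cite[Theorem 4.4]{BJK}, which concerns continuous interpolation, holds with $\eps=0$. Corollary \ref{cor:drift} is the sharp form of \cite[Corollary 3.3]{BJK}. Since we do not use duality with a classical SDE, coefficients depending on $E_t$ are also allowed when $t_0>0$; compare \cite[Remark 5.5]{BJK}.
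\end{remark}

\begin{remark}[Comparison with the rates in \cite{ZG}]\label{rem:ZG}
For their tamed scheme, Zuo and Guo obtain a strong error of order $\Delta^{\alpha/2}|\log\Delta|^{(1-\alpha)/2}$, plus a term due to inexact sampling of $E$. They also prove a lower bound of order $\Delta^{\alpha/2}$ at the terminal time in a stable example. For Lipschitz equations without delay and with exact sampling, \eqref{upper-cont} closes this gap: there is no logarithm at the grid points. Between the grid points the logarithm has the larger exponent $1-\alpha/2$, and by Theorem \ref{thm:exact}(b) no admissible interpolation avoids it.
\end{remark}

\begin{remark}[Comparison with classical SDEs]
For $D_s=s$, Theorem \ref{thm:exact}(b) gives the minimal error $\|G^*\|_p(\frac12\Delta|\log\Delta|)^{1/2}$. Up to the choice of norm on $\R^d$, this is the known asymptotic error for equidistant observations \cite{HMR,MG}, where it is attained by linear interpolation. The average $\ol X^\Delta$ works for every clock because $2B_u-B_1$ has the same variance for all $u\in[0,1]$. It therefore needs no information on how $E$ moves inside a cell.
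\end{remark}

\begin{remark}[Locally Lipschitz coefficients]
Suppose that \eqref{cond1}--\eqref{cond2} hold only on each ball $\{|x|\le n\}$, with $K$ depending on $n$, and that $X$ does not explode. Then Theorem \ref{thm:lower} remains true, and under \eqref{smooth} the limits in Theorem \ref{thm:exact}(a) hold in probability. To see this, compose the coefficients with the projection onto the ball of radius $n$. On $\{\sup_t|X_t|<n-1\}$ this changes neither $X$ nor $G^*$. On the same event, the Euler values are unchanged as soon as the error of the modified scheme is less than $1$. Apply the theorems to the modified equation and let $n\to\infty$.
\end{remark}

\section{Sharpness of the error bounds}\label{s:sharp}

Theorem \ref{thm:exact} accounts for the term $r(\Delta)$ in Theorem \ref{thm:upper}. We now show that the other terms are also necessary, whatever the subordinator. We then consider grids that are not equidistant. Throughout this section $d=m=1$.

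\begin{theorem}\label{thm:worst}
Fix a strictly increasing subordinator, $p\ge2$ and $\rho,\theta\in(0,1]$, and let $x_0=1$ and $K=2$. Take suprema over all coefficients satisfying \eqref{cond1}--\eqref{cond2} and all grids with steps at most $\Delta$. Then, as $\Delta\downarrow0$,
\begin{align*}
\sup\|\Err(\wt X^\Delta)\|_p&\asymp\Delta^\rho+\phi(1/\Delta)^{-\min\{\theta,1/2\}},\\
\sup\|\Err(X^\Delta)\|_p&\asymp\Delta^\rho+\phi(1/\Delta)^{-\theta}+r(\Delta).
\end{align*}
The same holds under the restriction $H\equiv0$.
\end{theorem}

\begin{proof}
The upper bounds are Theorem \ref{thm:upper}. We give one example for each term, in which all unspecified coefficients are zero. Halving $\Delta$ changes each term by a bounded factor, so we may assume that $\Delta=(T-t_0)/L$. The first three examples use the equidistant grid.

Put $\mu\coloneqq U(T)-U(t_0)>0$, and let $\NN_0$ be the number of indices $i$ with $\delta_i>0$. Such an index is one for which $D$ enters $[t_i,t_{i+1})$. By the strong Markov property, $D$ then spends an expected time of at least $U(\Delta)$ in $[t_i,t_i+2\Delta)$. These intervals cover each point at most twice, so
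\begin{equation}\label{active}
\E[\NN_0]\le2U(T+1)/U(\Delta).
\end{equation}

\medskip\noindent\textbf{The term $r(\Delta)$}:
Take $G\equiv1$ and apply Theorem \ref{thm:lower}(a). Here $G^*=\1_{\{E_T>E_{t_0}\}}$, which equals $1$ with positive probability.

\medskip\noindent\textbf{The term $\phi(1/\Delta)^{-1/2}$}:
Take $G(t,s,x)=x$ and write $\eta_i\coloneqq W_{t_{i+1}}-W_{t_i}$. Then $X_T=\prod_ie^{\eta_i-\delta_i/2}$ and $X_T^\Delta=\prod_i(1+\eta_i)$. A direct computation gives
\[
\E_B|X_T-X^\Delta_T|^2=\prod_ie^{\delta_i}-\prod_i(1+\delta_i)\ge\frac12\sum_i\delta_i^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{active}, $\E\sum_i\delta_i^2\ge\mu^2/\E[\NN_0]\ge cU(\Delta)$.

\medskip\noindent\textbf{The term $\phi(1/\Delta)^{-\theta}$}:
Take $G(t,s,x)=u^\theta\cos(s/u)$ with $u\coloneqq\mu U(\Delta)/(8\pi U(T+1))$. This satisfies \eqref{cond1}--\eqref{cond2} for small $\Delta$. For any constant $z$, the integral of $(u^\theta\cos(s/u)-z)^2$ over a period is at least $\pi u^{1+2\theta}$. The interval $I_i$ contains at least $\delta_i/(2\pi u)-1$ disjoint periods. The It\^o isometry and \eqref{active} give
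\[
\E|X_T-X_T^\Delta|^2\ge\tfrac12u^{2\theta}\bigl(\mu-2\pi u\,\E[\NN_0]\bigr)\ge\tfrac14\mu u^{2\theta}.
\]

\medskip\noindent\textbf{The term $\Delta^\rho$}:
For $z\in[0,\Delta)$, let the grid $\mathcal P_z$ consist of $t_0$, $T$ and the points of $z+\Delta\Z$ between them. Take $F(t,s,x)=\operatorname{dist}(t,\mathcal P_z)^\rho$. The scheme is then constant, so
\[
\E|X_T-X_T^\Delta|=\int_{(t_0,T]}\operatorname{dist}(t,\mathcal P_z)^\rho\,U(\dd t).
\]
The average of this over $z$ is at least $\frac12(\Delta/4)^\rho\,(U(T-\Delta)-U(t_0+\Delta))$. Since $U$ is continuous, some $z$ gives an error of at least $c\Delta^\rho$ for small $\Delta$.
\end{proof}

The last theorem shows that redistributing the grid points does not improve the order. Its hypothesis holds whenever $U$ has a density, and in particular for every special $\phi$.

\begin{theorem}\label{thm:grids}
Suppose that the restriction of $U$ to $(t_0,T)$ is not singular with respect to Lebesgue measure, and let $X=W-W_{t_0}$. There is $c>0$ such that, for all large $L$, every deterministic grid with $L$ steps and every admissible $\wh X$ satisfy
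\[
\P\bigl(\Err(\wh X)\ge c\,r(1/L)\bigr)\ge c .
\]
\end{theorem}

\begin{proof}
By hypothesis, there is $\eta>0$ such that $U(O)\ge\eta$ for every Borel set $O\subset[t_0,T]$ whose complement in $[t_0,T]$ has Lebesgue measure at most $\eta$. Put $\Delta\coloneqq\eta/L$, and let $\ell,\kappa,h,r$ correspond to this $\Delta$. Consider the closed set
\[
O\coloneqq\bigcup_i\{t:t_i\le t\le t_{i+1}-\Delta\}.
\]
The time that $D$ spends in $O$ has mean $U(O)\ge\eta$ and is at most $E_T$. By the Paley--Zygmund inequality, it exceeds $\eta/2$ with probability at least $c_0\coloneqq\eta^2/(4\E[E_T^2])$.

Let $S_1$ be the first entrance time of $D$ into $O$, and let $S_{k+1}$ be the first entrance time at or after $S_k+h/2$. The intervals $[S_k,S_k+h/2)$ cover all times spent in $O$. So, with $n\coloneqq\lfloor\eta/h\rfloor$, we have $\P(S_n<\infty)\ge c_0$.

Call $k$ \emph{good} if $S_k<\infty$ and $D_{S_k+h/2}-D_{S_k}<\Delta$. By the strong Markov property, the indicators of these events become independent Bernoulli variables with parameter $q\coloneqq\P(D_{h/2}<\Delta)$ if we substitute independent coin tosses when $S_k=\infty$. For large $L$, Lemma \ref{lem:tilt} with $\gamma=\frac12$ gives $q\ge e^{\kappa/2-7\ell/10}$, and \eqref{parameters} gives $n\ge e^{9\ell/10}$. Hence, with probability at least $c_0-o(1)$, there are at least $\frac12e^{\kappa/2+\ell/5}$ good indices $k\le n$. This estimate is uniform in the grid.

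For good $k$, the interval $[S_k,S_k+h/2]$ lies in some $I_i$, so its interior contains no point $E_{t_j}$. Condition on $D$ and on the values of $B$ outside these disjoint interiors. This determines $\wh X$ and $W_{t_0}$. The values of $B$ at the midpoints are then independent normal variables with variance $h/8$, and they are the values of $W$ at the times $D_{S_k+h/4}\in[t_0,T]$. Since $h\kappa/8=r^2/16$, the error at each of these times exceeds $r/4$ with conditional probability at least $\P(|Z|>\sqrt\kappa)\ge c\,\ell^{-1/2}e^{-\kappa/2}$. By independence, $\P(\Err(\wh X)>r/4)\ge c_0-o(1)$. Finally, $r(\eta/L)\asymp r(1/L)$.
\end{proof}

\begin{remark}
The hypothesis on $U$ in Theorem \ref{thm:grids} cannot be omitted. Take $[t_0,T]=[0,1]$ and $\mathfrak b=0$, and let $\nu$ consist of atoms of mass $x_n^{-7/10}$ at the points $x_n\coloneqq2^{-10^n}$, $n\ge1$. Write $x=x_n$. Then $\phi(\lambda)\asymp x^3\lambda$ for $x^{-4}\le\lambda\le x^{-10}$, uniformly in $n$. By \eqref{r-bounds}, $r(x^7)\asymp x^{1/2}r(x^6)$.

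Form a grid from the multiples of $x^6$ and from those multiples of $x^7$ that lie in $O\coloneqq x\Z+[0,x^2]$. It has $L\asymp x^{-6}$ steps. Jumps of size at least $x$ are multiples of $x$. By Wald's identity, the sum of the other jumps up to time $E_1$ has mean $O(x^3)$. So, outside an event of probability $O(x)$, the subordinator stays in $O$ up to time $E_1$. In that case the piecewise-constant approximation of $W$ on this grid coincides with the one on the full grid of step $x^7$. By \eqref{xi-moments} and the Cauchy--Schwarz inequality, its expected error is at most
\[
Cr(x^7)+Cx^{1/2}r(x^6)=o(r(1/L)).
\]
Theorem \ref{thm:exact} still applies to this subordinator on equidistant grids.
\end{remark}

\end{document}
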